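# Generative AI and Organizational Structure: A Short Unified Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generative AI (GenAI) can automate or augment work at either layer of a knowledge hierarchy. For each of these four architectures, Xu, Hou, Chen, and Xie determine when a firm adopts GenAI, how entry-level knowledge responds, and how the span of control evolves. We prove their full characterization, with all thresholds, without taking a derivative. The proof has three ingredients. First, one identity for the gain from adoption yields every adoption rule. Second, three of the four architectures are the same quadratic problem, and their spans of control are read from one parabola. Third, under the remaining architecture the span is the maximum of a U-shaped function and an increasing function. The argument also identifies exactly when the span has a contracting phase as capability grows.

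## 1. Introduction

A knowledge hierarchy saves on expertise by letting workers solve common problems and refer the rest to experts (Garicano 2000). GenAI changes how much time each layer needs, but its output must be checked by someone who knows enough to catch its errors. Xu, Hou, Chen, and Xie (2026), henceforth XHCX, model this trade-off for two deployment modes, automation and augmentation, and two locations, workers and experts.

XHCX state their main theorem in parts, as Lemmas 1–5 and Propositions 1–7. Table 1 summarizes it and shows where each part is proved here.

**Table 1. The characterization of XHCX**

| Architecture | Worker knowledge | Span of control as capability grows | XHCX | This paper |
|---|---|---|---|---|
| Worker-level automation | Rises | U-shaped; may collapse to one layer | Lemma 2, Props. 1–2 | Section 4 |
| Worker-level augmentation | Falls | U-shaped | Lemma 3, Props. 3–4 | Section 5 |
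| Expert-level automation | Falls, then ignores capability | Drops at adoption, then rises | Lemma 4, Props. 5–6 | Section 5 |
| Expert-level augmentation | Falls | U-shaped | Lemma 5, Prop. 7 | Section 5 |

The original proof solves the four architectures separately and signs ten derivatives of span formulas. For worker-level automation, it also follows the roots of a quadratic through three ranges of the hallucination rate. Our question is: *What common structure produces these results?* The answer has three parts.

First, the gain from adoption equals the wages saved minus a quadratic loss from changing worker knowledge. All four adoption rules follow from this identity.

Second, worker-level augmentation and both expert-level architectures do the same thing: they change the expert time needed for escalated problems up to some difficulty $b$. Completing one square solves all three. For fixed $b$, the span is smallest when worker knowledge equals $b/2$.

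Third, under worker-level automation the span is the larger of two functions. One is the U-shaped function from the other architectures. The other comes from the validation requirement and increases in both technology parameters. Their maximum is again U-shaped, so one argument handles both capability and reliability.

Section 2 discusses earlier work, and Section 3 sets up the benchmark. Section 4 treats worker-level automation, Section 5 treats the other three architectures, and Section 6 concludes. Appendix A lists the thresholds. Appendix B contains the proofs, which rely on no outside result.

## 2. Literature Review

This paper draws on two streams of work: the theory of knowledge hierarchies and models of AI inside organizations.

The first stream begins with Garicano (2000). Bloom et al. (2014) observe that cheaper communication lowers worker knowledge and has an ambiguous effect on the span of control, because consultations become shorter but more frequent. The parabola in Section 5 is that trade-off under uniform difficulty and quadratic wages.

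In the second stream, Ide and Talamàs (2025) place autonomous and advisory AI in an economy of hierarchies. Farach (2026) studies AI that reduces coordination costs toward a floor, and Banerjee et al. (2026) study the assignment of tasks between humans and AI. The last two papers discuss XHCX but analyze different models. We know of no proof of the XHCX characterization other than the original.

The closest work is therefore XHCX itself, to which the model and the results belong. Several of our starting points also appear there. XHCX interpret adoption by comparing expert time with and without GenAI, remark on the parallels among the three deskilling architectures, and compute both branches of the span under worker-level automation. We add an exact reduction of three architectures to one, a direct derivation of the remaining adoption threshold, and the observation that the span is the maximum of its two branches. The last step adapts the standard fact that a maximum of quasiconvex functions is quasiconvex (Boyd and Vandenberghe 2004, §3.4). We prove the version we need.

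## 3. Benchmark: The Organization Without GenAI

The model is that of XHCX. A firm solves a unit flow of problems whose difficulty is uniform on $[0,1]$. A worker with knowledge $x\in[0,1]$ solves problems up to difficulty $x$ and earns $w+\frac12kx^2$. Experts have knowledge $1$ and spend time $t_c$ on each consultation. GenAI has capability $r\in(0,1)$ and hallucination rate $h\in(0,1)$. Validating an output takes time $t_v$, and reworking an automated task takes time $t_r$. The constants $w,k,t_c,t_v,t_r$ are positive. Put

$$\theta=\frac{k+2w}{2k},\qquad x_0=\theta t_c,$$

so that an expert earns $k\theta$. As in XHCX, we assume $x_0<1$. Their further restrictions on $t_v$ and $t_r$ are not needed.

An organization with $m$ workers and $n(x)$ experts has span of control $m/n(x)$ and profit

$$\Pi(x)=1-m\left(w+\tfrac12kx^2\right)-k\theta\,n(x).$$

Without GenAI, $m=1$ and $n(x)=(1-x)t_c$. Denote this profit by $\Pi_0$ and its maximum by $\Pi_0^*$. The firm *adopts* an architecture if some feasible $x$ gives $\Pi(x)>\Pi_0^*$.

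**Lemma 1.** *Without GenAI, optimal worker knowledge is $x_0$ and the span is $s_0^*=1/[(1-x_0)t_c]$. Under any architecture,*

$$\Pi(x)-\Pi_0^*=(1-m)\left(w+\tfrac12kx^2\right)+k\theta\big[(1-x)t_c-n(x)\big]-\tfrac k2(x-x_0)^2.\tag{1}$$

The three terms are the saving on workers, the saving on experts, and the loss from moving away from $x_0$.

We write $a_+=\max\{a,0\}$. A function is *U-shaped about $p$* if it strictly decreases on the part of its domain left of $p$ and strictly increases on the part right of $p$. As in the propositions of XHCX, either part may be empty. Two thresholds at or beyond the same end of the domain therefore describe the same behavior.

## 4. Worker-Level Automation

Under this architecture (subscript $t$), GenAI performs the tasks in $[0,r]$, and workers validate and rework them. Validation requires $x\in[r,1]$. Staffing is

$$m=1-\delta r>0,\qquad n(x)=(1-x)t_c,\qquad\text{where }\delta=1-t_v-ht_r.$$

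Here $\delta$ is the net time saved per automated task. In this section we put $z=x_0/m$.

### 4.1. Adoption and Worker Knowledge

**Lemma 2.** *Worker-level automation is adopted exactly when*

$$h<\overline h_t=\frac{1-t_v}{t_r}-\frac{k\,(r-x_0)_+^2}{r\,t_r\,(2w+kr^2)}.$$

*In particular, adoption implies $\delta>0$.*

The first term requires automation to save time. The second is the cost of hiring workers able to validate it, and it is positive exactly when $r>x_0$.

**Proposition 1.** *After adoption, optimal worker knowledge is $x_t^*=\max\{r,\min\{1,z\}\}$, and $x_t^*>x_0$. It is nondecreasing in $r$ and nonincreasing in $h$, strictly so while $r<z<1$.*

With fewer workers to pay, the firm finds knowledge cheaper and buys more of it.

### 4.2. Organizational Structure

**Proposition 2.** *After adoption, with the thresholds of Appendix A:*

*(a) If $h\ge h_0$ or $r<r_0$, the span is $s_t^*=m/[(1-x_t^*)t_c]$. It is U-shaped in $r$ about $r_1$ and U-shaped in $h$ about $h_1$.*

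*(b) If $h<h_0$ and $r\ge r_0$, then $x_t^*=1$ and the firm employs no experts.*

As either parameter increases, the span turns upward at the earlier of two events: $z$ reaches $1/2$, or the validation requirement begins to bind.

## 5. Worker-Level Augmentation and Expert-Level Adoption

The other three architectures have $m=1$ and allow any $x\in[0,1]$.

- Under *worker-level augmentation* ($g$), GenAI helps with a fraction $r$ of the problems beyond the worker's knowledge. Each of these takes expert time $t_v+ht_c$ in place of $t_c$.
- Under *expert-level automation* ($e$), the same replacement applies to the problems with difficulty in $(x,r]$.
- Under *expert-level augmentation* ($u$), every consultation takes expected time $(1-r+h)t_c$.

In each case, escalated problems up to a difficulty $b$ take average expert time $\tau$, and harder ones take $t_c$. Thus

$$n(x)=(1-x)t_c-(t_c-\tau)(b-x)_+,\tag{2}$$

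with $b$ and $\tau$ as in Table 2. In this section we put $z=\theta\tau>0$.

**Table 2. Three architectures as one problem**

| Architecture | Coverage $b$ | Expert time $\tau$ |
|---|---|---|
| $g$ | $1$ | $(1-r)t_c+r(t_v+ht_c)$ |
| $e$ | $r$ | $t_v+ht_c$ |
| $u$ | $1$ | $(1-r+h)t_c$ |

### 5.1. Adoption and Worker Knowledge

**Lemma 3.** *The firm adopts exactly when $\tau<t_c$ and $b>(x_0+z)/2$. Explicitly, it adopts*

- *$g$ exactly when $h<1-t_v/t_c$;*
- *$e$ exactly when $h<1-t_v/t_c$ and $r>\overline r_e=\theta(t_c+t_v+ht_c)/2$;*
- *$u$ exactly when $h<r$.*

**Proposition 3.** *After adoption, optimal worker knowledge is $x^*=z=\theta\tau<x_0$. It strictly increases in $h$ in all three architectures. It strictly decreases in $r$ under $g$ and $u$, and does not depend on $r$ under $e$.*

Worker knowledge depends on $\tau$ and not on $b$. Under expert-level automation, capability changes only $b$.

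### 5.2. Organizational Structure

**Proposition 4.** *After adoption, the span is $s^*=1/[(1-b)t_c+(b-z)\tau]$. With the thresholds of Appendix A:*

*(a) The spans $s_g^*$, $s_e^*$, $s_u^*$ are U-shaped in $h$ about $h_2$, $h_3$, $h_4$, respectively. The spans $s_g^*$, $s_u^*$ are U-shaped in $r$ about $r_2$, $r_4$, respectively.*

*(b) Under $e$, the span jumps down from $s_0^*$ as $r$ crosses $\overline r_e$, and strictly increases on $(\overline r_e,1)$.*

Up to a constant factor, the time spent on each covered problem is $z$ and the number of such problems is $b-z$. Their product peaks at $z=b/2$.

### 5.3. Comparison Across Architectures

**Corollary 1.** *For a given architecture, fix $h$ so that adoption occurs for some $r$. The span initially decreases in $r$ over the adoption region exactly when $x_0<1/2$ under $t$, and exactly when $x_0>1/2$ under $g$ or $u$.*

Worker-level automation moves knowledge up from $x_0$ and augmentation moves it down, so at most one of them moves it toward $1/2$. The informal summary that the span first contracts under all four architectures must therefore be read one architecture at a time. These conditions appear separately in XHCX, in the proof of their Proposition 2 and in their extensions.

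## 6. Conclusion

### 6.1. Summary of Key Findings

The XHCX characterization follows from the gain identity (1), the parabola $z(b-z)$, and the fact that taking a maximum with an increasing function preserves a U-shape. Every turning point solves one of two equations: worker knowledge equals half the covered range, or it meets the validation floor.

### 6.2. Limitations and Future Research

We have proved all formal results in the main text of XHCX. We do not revisit the model variants in their appendices, several of which are studied numerically. The midpoint rule uses uniform difficulty and quadratic wages. It would be useful to know which other specifications keep expert demand single-peaked.

## Appendix A. Supplementary Materials

**Thresholds in Proposition 2.** Let $\rho=\big(1-\sqrt{1-4\delta x_0}\big)/(2\delta)$ if $4\delta x_0<1$, and $\rho=\infty$ otherwise. Then

$$r_0=\frac{1-x_0}{\delta},\qquad h_0=\frac{x_0-t_v}{t_r},$$

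$$r_1=\min\left\{\frac{1-2x_0}{\delta},\ \rho\right\},\qquad h_1=\frac{\min\{2x_0,\ x_0/r\}-1+r(1-t_v)}{r\,t_r}.$$

**Thresholds in Proposition 4.** Let $\kappa=1/(2\theta)=k/(k+2w)$. The solutions of the linear equation $\tau=\kappa b$ are

$$r_2=\frac{t_c-\kappa}{t_c-t_v-ht_c},\qquad h_2=\frac{\kappa-t_c+r(t_c-t_v)}{r\,t_c},\qquad h_3=\frac{\kappa r-t_v}{t_c},$$

$$r_4=1+h-\frac{\kappa}{t_c},\qquad h_4=\frac{\kappa}{t_c}-1+r.$$

These are the thresholds of XHCX, with one difference in form. For $r\le x_0$, they omit the entry $x_0/r$ from $h_1$. That entry then corresponds to $m\ge1$, which lies beyond the adoption region, so the two statements agree.

## Appendix B. Proofs of Statements

**Proof of Lemma 1.** The terms of $\Pi_0$ that involve $x$ are $-\frac k2x^2+kx_0x$. Since $x_0\in(0,1)$, it is the maximizer, and $\Pi_0(x)-\Pi_0^*=-\frac k2(x-x_0)^2$. Adding $\Pi(x)-\Pi_0(x)$ gives (1). ∎

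**Proof of Lemma 2.** By (1), a choice $x\in[r,1]$ beats the benchmark exactly when

$$\delta r>\frac{k(x-x_0)^2}{2w+kx^2}=\frac{(1-x_0/x)^2}{1+2w/(kx^2)}.$$

The last fraction is nonnegative and vanishes at $x_0$. Beyond $x_0$, its numerator increases and its denominator decreases. Its minimum on $[r,1]$ is therefore attained at $\max\{r,x_0\}$. Hence the firm adopts exactly when $\delta r>k(r-x_0)_+^2/(2w+kr^2)$, which is $h<\overline h_t$. ∎

**Proof of Proposition 1.** Up to a term free of $x$, profit is $-\frac{km}2(x-z)^2$. The optimum is thus the point of $[r,1]$ nearest to $z$. Since $\delta>0$, the quantity $m$ is less than $1$, strictly decreasing in $r$, and strictly increasing in $h$. So $z=x_0/m$ exceeds $x_0$, strictly increases in $r$, and strictly decreases in $h$. The claims follow from the formula for $x_t^*$ and $x_0<1$. ∎

**Proof of Proposition 2.** We have $x_t^*=1$ exactly when $m\le x_0$, that is, when $r\ge r_0$. This forces $r_0<1$, which is $h<h_0$. That proves (b) and shows that $z<1$ in case (a). There $x_t^*=\max\{z,r\}$, so $s_t^*=\max\{F,G\}$, where

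$$F=\frac{m}{(1-z)t_c}=\frac{\theta}{z(1-z)},\qquad G=\frac{m}{(1-r)t_c}=\frac1{t_c}\left[1+(t_v+ht_r)\frac{r}{1-r}\right].$$

Fix one of $r,h$, and let the other range over the interval on which $\delta>0$ and $z<1$. This interval contains all values covered by (a), so it suffices to work there. The function $G$ strictly increases. Because $z$ is strictly monotone, $F$ is U-shaped about the point $p$ at which $z=1/2$, that is, $m=2x_0$. Let $q$ be the infimum of the points of the interval at which $G>F$, with $\inf\emptyset=\infty$.

- Left of $\min\{p,q\}$, the maximum equals $F$, which strictly decreases.
- Right of $p$, both functions strictly increase, and so does their maximum.
- If $q<p$, then $G-F$ is positive between $q$ and $p$, because it increases left of $p$. There the maximum equals $G$, which strictly increases.

By continuity, $\max\{F,G\}$ is U-shaped about $\min\{p,q\}$.

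It remains to identify $q$. The inequality $G>F$ means $r>z$, or $rm>x_0$. When $h$ varies, it holds exactly to the right of the solution of $m=x_0/r$, which gives $h_1$. When $r$ varies, it reads $r(1-\delta r)>x_0$. This never holds if $4\delta x_0\ge1$, and otherwise holds exactly on an open interval with left endpoint $\rho>0$, which gives $r_1$. ∎

**Proof of Lemma 3 and Proposition 3.** By (1) and (2),

$$\frac{\Pi(x)-\Pi_0^*}{k}=(x_0-z)(b-x)_+-\tfrac12(x-x_0)^2.\tag{3}$$

This is never positive if $z\ge x_0$. Suppose then that $z<x_0$, which is $\tau<t_c$. Dropping the positive part and completing the square gives

$$(x_0-z)(b-x)-\tfrac12(x-x_0)^2=(x_0-z)\left(b-\frac{x_0+z}{2}\right)-\tfrac12(x-z)^2.\tag{4}$$

Expressions (3) and (4) agree for $x\le b$, and neither is positive for $x>b$. So they are positive at the same points and equal at those points. Since $z\in(0,1)$, the firm adopts exactly when $b>(x_0+z)/2$, and its unique optimum is then $z$. The condition on $b$ is automatic when $b=1$. The explicit adoption rules and the monotonicity of $z=\theta\tau$ are read from Table 2. ∎

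**Proof of Proposition 4.** After adoption, $z<(x_0+z)/2<b$. Hence (2) gives $1/s^*=n(z)=(1-b)t_c+(b-z)\tau>0$, or

$$\frac{\theta}{s^*}=(1-b)x_0+z(b-z).\tag{5}$$

For fixed $b$, the span is therefore a strictly increasing function of $|z-b/2|$. In each of the five claims in (a), $b$ is fixed and $z$ is a nonconstant affine function of the varying parameter. So the span is U-shaped about the solution of $z=b/2$, that is, of $\tau=\kappa b$.

For (b), subtract $\theta/s_0^*=x_0(1-x_0)$ from (5) and set $b=r$:

$$\frac{\theta}{s_e^*}-\frac{\theta}{s_0^*}=(x_0-z)(x_0+z-r)=(x_0-z)(2\overline r_e-r).$$

Here $z<x_0$, and neither $z$ nor $\overline r_e$ depends on $r$. The right side has a positive limit as $r\downarrow\overline r_e$, so the span drops at adoption. It strictly decreases in $r$, so the span strictly increases afterward. ∎

**Proof of Corollary 1.** Under $t$ we have $\delta>0$, so the firm adopts for all $r\le x_0$. Since $r_0>0$ and $\rho>0$, the decreasing part is nonempty exactly when $r_1>0$, which is $x_0<1/2$. Under $g$ and $u$, the adoption regions are $(0,1)$ and $(h,1)$. Along each, $z$ decreases continuously from $x_0$, so $|z-1/2|$ initially decreases exactly when $x_0>1/2$. Now apply (5) with $b=1$. ∎
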